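\documentclass[journal]{IEEEtran}
\usepackage{amssymb,amsmath}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{On the Behavior of Polarized Channels:\\
A Short Proof of the Scaling Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z_n$ be the Bhattacharyya process of a binary memoryless symmetric
channel $W$. Hassani and Urbanke, and independently Tanaka and Mori, showed
that a fraction $R<I(W)$ of the polarized channels satisfy
$\log(-\log Z_n)\geq
\frac n2+\frac{\sqrt n}{2}Q^{-1}(\frac{R}{I(W)})+o(\sqrt n)$,
where $Q$ is the Gaussian tail function. Hassani and Urbanke also proved the
corresponding law for $1-Z_n$. We give a short proof of both laws. Summing one
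geometric series shows that, almost surely on $\{Z_n\to0\}$, the quantity
$\log(-\log Z_n)$ stays within a bounded distance of the number of squaring
steps. The central limit theorem then gives the result. No bootstrapping and
no prior bound on the speed of polarization are needed. The scaling of the
block error probability of polar codes, under successive cancellation and
under MAP decoding, follows.
\end{abstract}

\section{Introduction}
Ar\i kan's polar codes \cite{Ari09} reach the capacity $I(W)$ of a binary
memoryless symmetric (BMS) channel $W$ by repeating one operation. Send
$u_1\oplus u_2$ and $u_2$ through two independent copies of $W$, where
$u_1,u_2$ are independent uniform bits, and call the outputs $y_1,y_2$. This
defines a channel $W^-$ from $u_1$ to $(y_1,y_2)$ and a channel $W^+$ from
$u_2$ to $(y_1,y_2,u_1)$. After $n$ rounds we have $2^n$ channels, one for
each path of length $n$ in a binary tree.

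To pick one of them at random, let $B_1,B_2,\dots$ be independent fair bits,
put $W_0=W$, and let $W_n$ be $W_{n-1}^+$ if $B_n=1$ and $W_{n-1}^-$ if
$B_n=0$. The Bhattacharyya process is $Z_n=Z(W_n)$, where
\[
Z(W)=\sum_y\sqrt{W(y\,|\,0)W(y\,|\,1)}.
\]
Thus $\Prob(Z_n\leq z)$ is the fraction of the $2^n$ channels whose parameter
is at most $z$. Logarithms are in base $2$. We assume throughout that
$0<I(W)<1$, or equivalently $0<Z(W)<1$; otherwise $Z_n$ is constant.

We use two standard facts about $Z_n$. The first describes a single step
(\cite[Prop.~5]{Ari09}, \cite[Lemma~3.16]{Kor09}): if $Z(W)=z$, then
\begin{equation}\label{step}
Z(W^+)=z^2,\quad z\sqrt{2-z^2}\leq Z(W^-)\leq 2z-z^2 .
\end{equation}
The second is polarization itself, with no statement about its speed. Its
short proof is recalled in the appendix.

\begin{theorem}[\cite{Ari09}]\label{pol}
Almost surely, $Z_n$ converges to a limit $Z_\infty\in\{0,1\}$, and
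$\Prob(Z_\infty=0)=I(W)$.
\end{theorem}

Ar\i kan and Telatar \cite{ArT09} found the speed to first order: the
probability that $Z_n\leq2^{-2^{\beta n}}$ tends to $I(W)$ for
$0<\beta<\frac12$ and to $0$ for $\beta>\frac12$. The second-order term, which
depends on the rate, is due to Hassani and Urbanke \cite{HU10} and to Tanaka
and Mori \cite{TM10}. The difficulty is the same in all these works. A plus
step doubles $-\log Z_n$, but a minus step can lower it by up to $1$, and
these losses have to be controlled.

In \cite{HU10} this is done by cutting the path into runs and bounding an
exponential moment. The bound is then combined with a separate estimate of how
fast $Z_n$ approaches the endpoints. The proof in \cite{TM10} bootstraps from
exponential decay to the Ar\i kan--Telatar bound, and from there to the second
order. The shortest proof that we know is in the joint paper \cite{HMTU13}. It
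bounds the losses after time $m$ by their worst case, which is of order $n-m$.
It therefore needs $-\log Z_m$ to be of order $n$ at an early time $m$, and it
obtains this from the Ar\i kan--Telatar theorem, whose proof was later
simplified by Tal \cite{Tal17}. The converse bound has its own argument.

Here we bound the losses by their mean instead. Discounted by the doublings
that precede them, all the losses after time $m$ have expected sum at most
$6$, whatever $m$ is. Hence it is enough to know that $-\log Z_m\to\infty$,
however slowly. The Ar\i kan--Telatar theorem becomes a consequence rather
than an ingredient, and the direct and converse bounds come out together.

The other parts of the argument are borrowed. Dividing $-\log Z_n$ by $2$
raised to the number of plus steps is done in \cite[Sec.~III-A]{HU10}. The
same normalization defines the Green function in the iteration of polynomials
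(see, e.g., \cite{LZ20}). Setting aside a short initial segment of the path
before applying the central limit theorem is done in \cite{HU10,TM10,HMTU13},
and is an instance of R\'enyi's mixing \cite{Ren58}. To our knowledge, the new
part is Lemma~\ref{key} and its proof.

Section~\ref{results} states the results, and Section~\ref{proofs} proves
them. The proof of the main theorem is contained in Sections~\ref{aux}
and~\ref{mainproof}.

\section{Main Results}\label{results}
Let $Q(t)$ be the probability that a standard normal variable exceeds $t$, and
write
\[
e_n(t)=\frac n2+\frac{t\sqrt n}{2}.
\]
For $0<x<1$, let $E(n,x)$ be any integer such that
\begin{equation}\label{Edef}
\sum_{i\geq E(n,x)}\binom ni\;\leq\;2^nx\;\leq\sum_{i\geq E(n,x)-1}\binom ni .
\end{equation}

\begin{theorem}[\cite{HU10}]\label{main}
Let $g(n)=o(\sqrt n)$ be any real sequence.
\begin{enumerate}
\item For $0<R<I(W)$ and $x=R/I(W)$,
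\[
\lim_{n\to\infty}\Prob\bigl(Z_n\leq2^{-2^{E(n,x)+g(n)}}\bigr)=R.
\]
\item For $0<R<1-I(W)$ and $x=R/(1-I(W))$,
\[
\lim_{n\to\infty}\Prob\bigl(Z_n\geq1-2^{-2^{E(n,x)+g(n)}}\bigr)=R.
\]
\end{enumerate}
Both parts also hold with $e_n(Q^{-1}(x))$ in place of $E(n,x)$.
\end{theorem}

{\em Discussion:} The exponent appears in \cite{HU10} as
$E(n,x)(1+\Theta(f(n)/n))$, where $f(n)\to\infty$ and $f(n)=o(\sqrt n)$. Since
$E(n,x)=O(n)$, this equals $E(n,x)+O(f(n))$. Theorem~\ref{main} therefore
covers it for every sign and every value of the implied constant.

The consequences for polar codes drawn in \cite{HU10} follow as well. A path
$(b_1,\dots,b_n)$ indexes a row of
$\bigl[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\bigr]^{\otimes n}$ of
Hamming weight $2^{b_1+\dots+b_n}$. The polar code of rate $R$ is spanned by
the $\lceil2^nR\rceil$ rows with the smallest $Z_n$, and the Reed--Muller code
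of rate $R$ by the same number of rows of the largest weight. Ties are broken
arbitrarily. Let $P_e^{\rm SC}$ and $P_e^{\rm MAP}$ be the block error
probabilities of the polar code under successive cancellation and MAP
decoding.

\begin{theorem}[\cite{HU10}]\label{codes}
Let $0<R<I(W)$. Both $\log(-\log P_e^{\rm SC})$ and
$\log(-\log P_e^{\rm MAP})$ equal
\[
\frac n2+\frac{\sqrt n}{2}\,Q^{-1}\Bigl(\frac{R}{I(W)}\Bigr)+o(\sqrt n).
\]
The fraction of the rows of the polar code that are also rows of the
Reed--Muller code tends to $I(W)$.
\end{theorem}

\section{Proof of the Main Result}\label{proofs}
\subsection{Analyzing the normalized process}\label{aux}
We treat the two endpoints together. Set
\[
(X_n,C_n)=
\begin{cases}
(Z_n,\;B_n)&\text{for part 1},\\
(1-Z_n,\;1-B_n)&\text{for part 2}.
\end{cases}
\]
In both cases the $C_n$ are independent fair bits, $X_n$ is a function of
$C_1,\dots,C_n$, and
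\begin{equation}\label{X}
X_{n-1}^{2^{C_n}}\leq X_n\leq4X_{n-1}^{2^{C_n}}.
\end{equation}
For part 1 this is immediate from \eqref{step}. For part 2, write $z=Z_{n-1}$.
A plus step gives $X_n=(1+z)(1-z)$, and a minus step gives
\[
(1-z)^2\leq X_n\leq1-Z_n^2\leq(1-z^2)^2\leq4(1-z)^2 .
\]
The two lower bounds in \eqref{X} show that $0<Z_n<1$ for all $n$. Put
\[
A_n=-\log X_n,\quad S_n=\sum_{i=1}^nC_i,\quad G=\{A_n\to\infty\}.
\]
By Theorem~\ref{pol}, $A_n\to0$ almost surely outside $G$, and $\Prob(G)$
equals $I(W)$ in part 1 and $1-I(W)$ in part 2.

\begin{lemma}\label{key}
Almost surely on $G$, the difference $\log A_n-S_n$ converges to a finite
limit.
\end{lemma}
\begin{IEEEproof}
Let $M_n=2^{-S_n}A_n$. Taking logarithms in \eqref{X} and dividing by
$2^{S_n}$ gives
\[
0\leq M_{n-1}-M_n\leq2\cdot2^{-S_n}.
\]
So $M_n$ decreases to a limit $M\geq0$, and we must show that $M>0$ almost
surely on $G$. If $M=0$, then summing over $n>m$ and multiplying by $2^{S_m}$
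gives
\[
A_m\leq2\sum_{n>m}2^{-(S_n-S_m)}.
\]
Since $\Ex[2^{-C_n}]=\frac34$, the right side has mean
$2\sum_{j\geq1}(\frac34)^j=6$. Thus $\Ex[A_m\ind_{\{M=0\}}]\leq6$ for every
$m$. By Fatou's lemma, the event $\{M=0,\ A_m\to\infty\}$ has probability
zero.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{main}}\label{mainproof}
Fix $t\in\mathbb R$ and any sequence $a_n=e_n(t)+o(\sqrt n)$. We claim that
the event
\[
H_n=\bigl\{X_n\leq2^{-2^{a_n}}\bigr\}=\{\log A_n\geq a_n\}
\]
satisfies
\begin{equation}\label{limit}
\Prob(H_n)\to\Prob(G)\,Q(t).
\end{equation}
Let $m=\lfloor n^{1/4}\rfloor$ and
\[
H_n^{\pm}=\{A_m\geq1\}\cap\{S_n-S_m\geq a_n\mp2m\}.
\]
Almost surely, for all large $n$,
\begin{equation}\label{sandwich}
\ind_{H_n^-}\leq\ind_{H_n}\leq\ind_{H_n^+}.
\end{equation}
Indeed, on $G$ we eventually have $A_m\geq1$ and, by Lemma~\ref{key} and
$0\leq S_m\leq m$, also $|\log A_n-(S_n-S_m)|\leq2m$. Outside $G$ we
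eventually have $A_m<1$ and $\log A_n<0<a_n$, so all three indicators vanish.
In particular, the probability that \eqref{sandwich} fails at time $n$ tends
to zero.

The two events that define $H_n^\pm$ depend on disjoint sets of bits, so they
are independent. The first has probability tending to $\Prob(G)$, since
$m\to\infty$. The second has probability tending to $Q(t)$, by the central
limit theorem and $m=o(\sqrt n)$. This proves \eqref{limit}.

Now take $t=Q^{-1}(x)$ with $x=R/\Prob(G)$, so that the limit in \eqref{limit}
is $R$. It remains to check that $E(n,x)=e_n(t)+o(\sqrt n)$. For $s<t<s'$ and
large $n$, the central limit theorem gives
\[
\Prob(S_n\geq e_n(s))>x>\Prob(S_n\geq e_n(s')).
\]
By \eqref{Edef}, this forces $e_n(s)<E(n,x)<e_n(s')+1$, as required.
\hfill\IEEEQED

\begin{remark}
Lemma~\ref{key} and the strong law of large numbers give
$\frac1n\log(-\log Z_n)\to\frac12$ almost surely on $\{Z_\infty=0\}$. This is
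the Ar\i kan--Telatar theorem in an almost sure form (cf.\ \cite{Tal17}). The
lemma also extends to the larger kernels of \cite{HMTU13}. There \eqref{X}
becomes $X_{n-1}^{D_n}\leq X_n\leq cX_{n-1}^{D_n}$, with $D_n\geq1$ i.i.d.\ and
$\theta=\Ex[1/D_1]<1$. The same proof applies with
$S_n=\sum_{i\leq n}\log D_i$ and with $\frac{\theta}{1-\theta}\log c$ in place
of $6$.
\end{remark}

\subsection{Proof of Theorem~\ref{codes}}
Take $X_n=Z_n$ and $t=Q^{-1}(R/I(W))$. Let $\mathcal I_n$ and $\mathcal R_n$ be
the events that the row indexed by $(B_1,\dots,B_n)$ is chosen by the polar
code and by the Reed--Muller code, respectively. Write $\approx$ between two
sequences of events if their symmetric difference has probability tending to
zero. Define
\begin{align*}
H_n(s)&=\{\log A_n\geq e_n(s)\},\\
K_n(s)&=G\cap\{S_n\geq e_n(s)\}.
\end{align*}
With $a_n=e_n(s)$, the bounds \eqref{sandwich} hold for $K_n(s)$ as they do for
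$H_n(s)$. Hence $H_n(s)\approx K_n(s)$, and both probabilities tend to
$I(W)Q(s)$. One of $\mathcal I_n$ and $H_n(t)$ contains the other, and both
have probability tending to $R$. Therefore
\begin{equation}\label{info}
\mathcal I_n\approx K_n(t).
\end{equation}

\subsubsection{Common rows}
For the same reason, $\mathcal R_n\approx\{S_n\geq e_n(t')\}$ with
$t'=Q^{-1}(R)>t$. So $\mathcal I_n\cap\mathcal R_n\approx K_n(t')$, and the
probability of this event tends to $I(W)R$.

\subsubsection{Upper bound on the error probability}
Let $s<t$. Then $I(W)Q(s)>R$, so $\mathcal I_n\subseteq H_n(s)$ for large $n$.
The probability $P_e^{\rm SC}$ is at most the sum of the Bhattacharyya
parameters of the chosen channels \cite[Prop.~2]{Ari09}. Thus
\[
P_e^{\rm MAP}\leq P_e^{\rm SC}\leq2^n\,2^{-2^{e_n(s)}}.
\]

\subsubsection{Lower bound on the error probability}
We use the minimum distance argument of \cite{HMTU13}. Let $s>t$. By
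\eqref{info}, the probability of $\mathcal I_n\cap\{S_n<e_n(s)\}$ tends to
$R-I(W)Q(s)>0$. So for large $n$ the code has a nonzero word $v$ of weight
$d\leq2^{e_n(s)}$. Tell the decoder which pair $\{u,u\oplus v\}$ contains the
transmitted word; this can only help. It must then decide between two equally
likely output laws $p$ and $q$ with $\sum\sqrt{pq}=Z(W)^d$. By the
Cauchy--Schwarz inequality and $\sum\max(p,q)\leq2$, its error probability is
at least
\[
\frac12\sum\min(p,q)\geq\frac14\Bigl(\sum\sqrt{pq}\Bigr)^2=\frac14Z(W)^{2d}.
\]
Hence $\log(-\log P_e^{\rm MAP})\leq e_n(s)+O(1)$. Letting $s\to t$ in the two
bounds completes the proof. \hfill\IEEEQED

\section{Appendix}
\subsection{Proof of Theorem~\ref{pol}}
The argument is that of \cite{Ari09}. By \eqref{step}, $Z_n$ is a bounded
supermartingale, so it converges almost surely. Almost surely $Z_n=Z_{n-1}^2$
for infinitely many $n$, so $Z_\infty=Z_\infty^2$. The chain rule gives
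$I(W^+)+I(W^-)=2I(W)$, and hence $\Ex[I(W_n)]=I(W)$. The inequalities
$1-Z(W)\leq I(W)\leq\sqrt{1-Z(W)^2}$ of \cite{Ari09}, applied to $W_n$, show
that $I(W_n)\to1-Z_\infty$. Bounded convergence now gives
$I(W)=\Prob(Z_\infty=0)$. \hfill\IEEEQED

\end{document}
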